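\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\bf On the Sum of a Prime and a Product of at Most Four Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Using the Riemann hypothesis for Dirichlet $L$-functions, we show that every integer greater than two, odd or even, is a prime plus a number with at most four prime factors. Without it, we show that $O(\log x/\log\log x)$ primes up to $x$ are enough to write every integer greater than two as a prime plus a square-free number, and that this order is best possible.
\end{abstract}

\section{Introduction}

Estermann \cite{estermann} proved in 1931 that all large integers are of the form $p+s$ with $p$ prime and $s$ square-free. Dudek \cite{dudek} extended this to every $n>2$. He then asked whether one could instead take $s$ to be a product of at most $m$ primes, for a fixed $m$.

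Much is now known when $n$ is even. Chen \cite{chen} obtained $m=2$ for large even $n$. For all even $n\ge4$, Johnston and Starichkova \cite{js} obtained $m=395$, and $m=31$ under the Riemann hypothesis for Dirichlet $L$-functions (GRH). A formal proof of GRH was announced by Alp\"oge \cite{alpoge} in November 2026, and it is used as a theorem in \cite{lishen,pintz}. With its help, and with extensive computation, Li and Shen \cite{lishen} reached $m=2$ for all even $n\geq4$.

These results say nothing about odd $n$, and we know of no explicit value of $m$ which covers all integers. The closest results give up the prime summand. Let $\Omega$ count prime factors with multiplicity. Dudek and Dunn \cite{dudekdunn} showed that every $n\ge2$ is a sum $a+b$ of positive integers with $\Omega(ab)\le40$, and Campbell \cite{campbell} lowered this to $33$. Our main theorem answers Dudek's question for every integer.

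\begin{thm}\label{main1}
Assume GRH. Then every integer $n>2$ can be written as $p+s$, where $p$ is prime, $s\ge1$ and $\Omega(s)\le4$. If $n>10^{13}$, then $s$ may also be taken square-free.
\end{thm}

Granting \cite{alpoge}, this is unconditional. We display the hypothesis because that work is so recent; it is used only in Lemma \ref{progressions}. Theorem \ref{main1} reduces Campbell's $33$ to $5$.

The new case is that of odd $n$, where $s$ is even unless $p=2$. We find $s=2k$ with $\Omega(k)\le3$. For even $n$ our argument gives $\Omega(s)\le3$, which is weaker than \cite{lishen}. Chen's method gives $\Omega(s)\le3$ for sufficiently large odd $n$, and we have not reached this bound for all odd $n$. The bound $\Omega(s)\le2$ is essentially Lemoine's conjecture that every odd $n>5$ is a prime plus twice a prime.

The proof uses Richert's weights \cite{richert} and Rosser's sieve. Explicit forms of this sieve usually lose a good deal at the small primes. We avoid the loss by measuring each prime by the sieve product which precedes it, in place of its logarithm. This is a deterministic form of a device of Li and Shen \cite[\S2.1]{lishen}. For $n>10^{13}$ the whole proof can be checked with a pocket calculator.

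One may also try to restrict the other summand in Dudek's theorem. Here we can determine the truth to within a factor of two. Let
$$c=\prod_p\Big(1-\frac1{p(p-1)}\Big)=0.37395\ldots$$
be Artin's constant, and let $\mathcal A(x)$ count the elements of a set $\mathcal A$ up to $x$.

\begin{thm}\label{main2}
For every $\epsilon>0$ there is a set $\mathcal A$ of primes with
$$\mathcal A(x)\le\Big(\frac1c+\epsilon\Big)\frac{\log x}{\log\log x}$$
for all large $x$, such that every $n>2$ is an element of $\mathcal A$ plus a square-free number. Conversely, any set of primes with the latter property satisfies
$$\mathcal A(x)\ge\Big(\frac1{2c}-o(1)\Big)\frac{\log x}{\log\log x}.$$
\end{thm}

This theorem does not depend on GRH. The set is random, as in Erd\H os's construction of thin complements to the primes \cite{erdos54}. The converse adapts his construction of long gaps between square-free numbers \cite{erdos51}.

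\section{The Proof of Theorem \ref{main1}}

\subsection{The Setup}

The letter $\ell$ always denotes a prime. Suppose that $n>10^{13}$; the smaller values are treated at the end. Put $h=1$ if $n$ is even and $h=2$ if $n$ is odd. Choose a class $r$ modulo $12$ with
$$r\equiv n-h \pmod 4,\qquad r\not\equiv0,\,n\pmod3.$$
Then $(r,12)=1$. If $m<n$ and $m\equiv r\pmod{12}$, then $k=(n-m)/h$ is a positive integer coprime to $6$. We give it the weight
$$b_k=\Lambda(m)\,w(m/n),\qquad w(t)=t^{1/2}\log(1/t),$$
and set $b_k=0$ for all other $k$. Write $A_d=\sum_{d\mid k}b_k$.

Let $z\ge5$ be a prime and let $y>z$; both will be chosen later. Call $k$ \emph{sifted} if it has no prime factor in $[5,z)$. Put
$$Y=\log y,\qquad \kappa=4-\frac{\log n}{Y},\qquad v_\ell=1-\frac{\log\ell}{Y}.$$
Our choices will satisfy $0<\kappa\le2$. Define
$$R(n)=\sum_k b_k\Big(\kappa-\sum_{\substack{\ell\mid k\\ z\le\ell<y}}v_\ell\Big),$$
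where $k$ runs over the sifted square-free numbers for which $n-hk$ is prime. We have $v_\ell\le0$ for $\ell\ge y$, so any $k$ which makes a positive contribution satisfies
$$\Omega(k)-\frac{\log k}{Y}=\sum_{\ell\mid k}v_\ell<\kappa.$$
This gives $\Omega(k)<4$, and $s=hk$ is then as required. It therefore suffices to show that $R(n)>0$.

The expression in parentheses never exceeds $\kappa$. Hence
\begin{equation}\label{split}
R(n)\ge\Sigma_1-\Sigma_2-\Sigma_3,
\end{equation}
where
\begin{align*}
\Sigma_1&=\kappa\sum_{k\text{ sifted}}b_k,\\
\Sigma_2&=\sum_{z\le\ell<y}v_\ell\sum_{\substack{k\text{ sifted}\\ \ell\mid k}}b_k,\\
\Sigma_3&=\kappa\sum_{\ell\ge z}A_{\ell^2}+\kappa\sum_{n-hk\text{ not prime}}b_k.
\end{align*}

\subsection{Arithmetic estimates}

We need the following bounds of Rosser and Schoenfeld \cite[(3.6) and Theorems 5, 6, 8 and 23]{rs}:
\begin{align}
\pi(x)&<1.26\,x/\log x &&(x>1),\label{rs1}\\
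\sum_{\ell\le x}\frac1\ell&<\log\log x+0.2615+\frac1{2\log^2x}&&(x\ge286),\label{rs2}\\
\sum_{\ell\le x}\frac{\log\ell}\ell&>\log x-1.3326-\frac1{2\log x}&&(x>1),\label{rs3}\\
\bigg|\frac1{e^\gamma\log x}\prod_{\ell\le x}\frac\ell{\ell-1}-1\bigg|&<\frac1{2\log^2x}&&(x\ge286),\label{rs4}\\
\prod_{\ell\le x}\frac\ell{\ell-1}&>e^\gamma\log x&&(1<x\le10^8).\label{rs5}
\end{align}

The function $w$ is unimodal on $(0,1)$ with maximum $2/e$, and
$$\int_0^1w(t)t^{s-1}\,dt=\frac1{(s+1/2)^2}.$$
The sum of a non-negative unimodal function over points spaced $\Delta$ apart is at most its maximum plus $\Delta^{-1}$ times its integral. We use this twice below.

\begin{lem}\label{progressions}
Assume GRH, and let $n>10^{13}$ and $q\le n$. Put $\delta=1$ if $(a,q)=1$ and $\delta=0$ otherwise. Then
$$\bigg|\sum_{\substack{m<n\\ m\equiv a\ (\mathrm{mod}\ q)}}\Lambda(m)w(m/n)-\frac{4\delta n}{9\varphi(q)}\bigg|\le\frac{\sqrt n}2(\log q+3).$$
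\end{lem}

\begin{proof}
The powers of a prime $\ell$ contribute at most $4+(2/e)\log\ell\le7\log\ell$. So the terms with $(m,q)>1$ contribute at most $7\log q$, which settles the case $\delta=0$.

Let $\chi$ be a primitive character of conductor $q^*\mid q$ and parity $\mathfrak a\in\{0,1\}$. Put $\delta_\chi=1$ if $q^*=1$ and $\delta_\chi=0$ otherwise. Mellin inversion and the residue theorem give
\begin{align*}
\sum_{m<n}\Lambda(m)\chi(m)w(m/n)={}&\frac{4\delta_\chi}9(n-n^{-1/2})-\sum_\rho\frac{n^\rho-n^{-1/2}}{(\rho+1/2)^2}\\
&-\frac{\log n}{\sqrt n}\,\frac{L'}L\Big(-\frac12,\chi\Big),
\end{align*}
where $\rho$ runs over all zeros of $L(s,\chi)$, including the trivial ones.

The trivial zeros contribute at most $5$. We have $|L'/L(3/2,\chi)|\le-\zeta'/\zeta(3/2)<2$, so the functional equation gives $|L'/L(-1/2,\chi)|\le\log q+6$.

For a non-trivial zero, GRH gives $|\rho+1/2|^{-2}=\operatorname{Re}\,(3/2-\rho)^{-1}$. If $q^*>1$, the Hadamard factorisation \cite[\S12]{davenport} shows that the sum of these quantities is
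$$\frac12\log\frac{q^*}\pi+\frac12\frac{\Gamma'}\Gamma\Big(\frac34+\frac{\mathfrak a}2\Big)+\operatorname{Re}\frac{L'}L\Big(\frac32,\chi\Big)<\frac12\log q+1.43,$$
since the middle term is negative. If $q^*=1$, the sum is at most $\sum|\rho|^{-2}<0.05$.

Thus the sum attached to any character modulo $q$ differs from its main term by at most
$$\sqrt n\,(\tfrac12\log q+1.43)+7\log q+6\le\tfrac12\sqrt n\,(\log q+3).$$
The main term is $4n/9$ for the principal character and zero otherwise. The lemma follows by orthogonality.
\end{proof}

Put $X=n/9$. Let $g(d)=1/\varphi(d)$ if $(d,n)=1$, and $g(d)=0$ otherwise. For $(d,6)=1$ and $12d\le n$, Lemma \ref{progressions} with $q=12d$ gives
\begin{equation}\label{Ad}
|A_d-Xg(d)|\le\tfrac12\sqrt n\,(\log d+5.5).
\end{equation}

\begin{lem}\label{squares}
We have
$$\Sigma_3\le\kappa X\bigg(\sum_{\ell\ge z}\frac1{\ell(\ell-1)}+0.6\,n^{-1/4}\log n\bigg).$$
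\end{lem}

\begin{proof}
Let $B=n^{1/4}/3>592$, so that $\pi(x)\le x/5$ for $x\ge B$ by (\ref{rs1}). For $\ell\le B$ we apply (\ref{Ad}) with $d=\ell^2$. Each error is at most $0.31\sqrt n\log n$, and their total is at most $0.021\,n^{3/4}\log n$.

For $\ell>B$ we use $\Lambda(m)\le\log n$ to get
$$A_{\ell^2}\le\Big(\frac n{27\ell^2}+1\Big)\log n,$$
and $A_{\ell^2}=0$ if $\ell>\sqrt n$. Partial summation gives $\sum_{\ell>B}\ell^{-2}\le2/(5B)$. These primes therefore contribute at most $(0.045\,n^{3/4}+\sqrt n/5)\log n$.

The proper prime powers $m$ contribute at most $\pi(\sqrt n)\log n\le(\sqrt n/5)\log n$. The three amounts add up to less than $0.6\,Xn^{-1/4}\log n$.
\end{proof}

\subsection{The Sieve}

For $x\ge5$ put
$$t(x)=\prod_{5\le\ell<x}\frac{\ell-1}{\ell-2}=\frac13\prod_{\ell<x}\frac\ell{\ell-1}\prod_{5\le\ell<x}\frac{(\ell-1)^2}{\ell(\ell-2)},\qquad V(x)=\prod_{5\le\ell<x}(1-g(\ell)).$$
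Note that $V(x)\ge1/t(x)$. The last product in the formula for $t(x)$ exceeds $1.097$ for $x\ge11$ and $1.108$ for $x\ge13$. It increases to $3/(4C_2)$, where $C_2=0.66016\ldots$ is the twin prime constant. From (\ref{rs4}), (\ref{rs5}) and $t(7)=4/3$ we obtain
\begin{align}
t(\ell)&\ge0.65\log\ell\quad(\ell\ge7),\qquad t(5)=1\ge0.65\log5-0.05,\label{tlow}\\
t(x)&\le0.6745\Big(1+\frac1{2\log^2x}\Big)\log x\quad(x\ge286).\label{tup}
\end{align}

Let $F$ and $f$ be the functions of the linear sieve \cite[Chapter 8]{hr}. The function $F$ decreases to $1$ and $f$ increases to $1$. They satisfy $f(s)=0$ for $s\le2$, and
$$F(s)=\frac{2e^\gamma}s\quad(0<s\le3),\qquad f(s)=\frac{2e^\gamma\log(s-1)}s\quad(2\le s\le4).$$
In integrated form, their defining equations are
\begin{align}
s(F(s)-1)&=\int_s^\infty(1-f(v-1))\,dv\qquad(s>0),\label{F}\\
s(1-f(s))&=\int_s^\infty(F(v-1)-1)\,dv\qquad(s\ge2).\label{f}
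\end{align}

We define functions $S^+_{z,u}$, for $u>0$, and $S^-_{z,u}$, for real $u$, by recursion on the prime $z\ge5$. Set $S^-_{z,u}=0$ if $u<2t(z)$. In all other cases set
\begin{equation}\label{recursion}
S^\pm_{z,u}(k)=1-\sum_{\substack{5\le\ell<z\\ \ell\mid k}}S^\mp_{\ell,\,u-t(\ell)}(k).
\end{equation}
Expanding the recursion, we may write
$$S^\pm_{z,u}(k)=\sum_{\substack{d\in\mathcal D^\pm_{z,u}\\ d\mid k}}\mu(d),$$
where $\mathcal D^\pm_{z,u}$ is a set of square-free integers composed of primes in $[5,z)$. Let $M^\pm(z,u)$ be the sum of $\mu(d)g(d)$ over this set.

\begin{lem}\label{sieve}
The indicator function of the sifted numbers lies between $S^-_{z,u}$ and $S^+_{z,u}$. Every $d>1$ in $\mathcal D^\pm_{z,u}$ is at most $\frac14e^{u/0.65}$. Moreover,
$$M^+(z,u)\le V(z)F\Big(\frac u{t(z)}\Big),\qquad M^-(z,u)\ge V(z)f\Big(\frac u{t(z)}\Big).$$
\end{lem}

\begin{proof}
The first assertion follows by induction on $z$, on sorting the unsifted $k$ by their least prime factor in $[5,z)$.

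A prime $\ell$ contributes to (\ref{recursion}) only if $u-t(\ell)\ge t(\ell)\ge1$. By induction, every $d>1$ in $\mathcal D^\pm_{z,u}$ satisfies $\sum_{\ell\mid d}t(\ell)\le u-1$. Then (\ref{tlow}) gives $0.65\log d\le u-0.95$, which proves the second assertion.

For the third we again use induction, the case $z=5$ being clear. Since $V(z)=1-\sum_{5\le\ell<z}g(\ell)V(\ell)$, the recursion and the inductive hypothesis give
$$M^+(z,u)-V(z)\le\sum_{5\le\ell<z}g(\ell)V(\ell)\bigg(1-f\Big(\frac u{t(\ell)}-1\Big)\bigg).$$
If $\ell'$ is the prime following $\ell$, then
$$\frac{g(\ell)V(\ell)}{V(z)}\le\frac{t(z)}{(\ell-1)t(\ell)}=t(z)\int_{t(\ell)}^{t(\ell')}\frac{d\tau}{\tau^2}.$$
The function $1-f(u/\tau-1)$ is non-negative and non-decreasing in $\tau$. With $s=u/t(z)$, it follows from (\ref{F}) that
$$\frac{M^+(z,u)}{V(z)}-1\le t(z)\int_0^{t(z)}\bigg(1-f\Big(\frac u\tau-1\Big)\bigg)\frac{d\tau}{\tau^2}=F(s)-1.$$
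The bound for $M^-$ is trivial if $s<2$. If $s\ge2$, the same argument with (\ref{f}) gives
$$1-\frac{M^-(z,u)}{V(z)}\le t(z)\int_0^{t(z)}\bigg(F\Big(\frac u\tau-1\Big)-1\bigg)\frac{d\tau}{\tau^2}=1-f(s).$$
This completes the induction.
\end{proof}

\subsection{A Lower Bound for $R(n)$}

\paragraph{The range $10^{13}<n\le e^{70}$.}
Here we can afford to sift exactly. Take $z=17$ and $y=e^{-5}\sqrt n$, so that
$$9.96<Y\le30,\qquad \kappa=2-10/Y.$$
Writing $V=V(17)$, we have $V\ge33/64$ and $XV\ge n/17.5$.

Let $q$ be $1$ or a prime in $[17,y)$. We apply inclusion--exclusion over the sixteen divisors of $5\cdot7\cdot11\cdot13$, whose logarithms have mean less than $4.3$. By (\ref{Ad}),
\begin{equation}\label{legendre}
\bigg|\sum_{\substack{k\text{ sifted}\\ q\mid k}}b_k-XVg(q)\bigg|\le8\sqrt n\,(\log q+9.8).
\end{equation}
The case $q=1$ gives
\begin{equation}\label{s1}
\frac{\Sigma_1}{XV}\ge1.999-\frac{10}Y.
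\end{equation}

To bound $\Sigma_2$ we use the values
$$\sum_{\ell\le13}\frac1\ell>1.344,\qquad\sum_{\ell\le13}\frac{\log\ell}\ell<1.728,\qquad\sum_{\ell\ge17}\frac1{\ell(\ell-1)}<0.0172.$$
The last of these follows from $\sum_\ell1/(\ell(\ell-1))=0.773156\ldots$. Together with (\ref{rs2}) and (\ref{rs3}), they give
$$\sum_{17\le\ell<y}v_\ell g(\ell)\le\sum_{17\le\ell\le y}\frac{v_\ell}\ell+0.0172\le\log Y-2.065+\frac{3.17}Y.$$
Next, $\int_2^y dx/\log x\le1.19\,y/Y$ for $Y\ge9$. Indeed, at $Y=9$ the left side is below $1038$ and the right side is above $1071$, and thereafter the right side grows faster. So (\ref{rs1}) gives
$$\sum_{\ell<y}v_\ell=\frac1Y\int_2^y\frac{\pi(x)}x\,dx\le\frac{1.5\,y}{Y^2}.$$
The errors in (\ref{legendre}) therefore add at most $210\,e^{-5}(Y+9.8)/Y^2\le2.81/Y$ to $\Sigma_2/(XV)$. Hence
\begin{equation}\label{s2}
\frac{\Sigma_2}{XV}\le\log Y-2.065+\frac{5.98}Y.
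\end{equation}

Throughout this range $0.6\,n^{-1/4}\log n\le0.11/Y$, so Lemma \ref{squares} gives
\begin{equation}\label{s3}
\frac{\Sigma_3}{XV}\le\frac{128}{33}\Big(0.0172+\frac{0.11}Y\Big)\le0.067+\frac{0.43}Y.
\end{equation}
Inserting (\ref{s1}), (\ref{s2}) and (\ref{s3}) into (\ref{split}), we find that
$$\frac{R(n)}{XV}\ge3.997-\Big(\log Y+\frac{16.41}Y\Big).$$
The function in parentheses first decreases and then increases. It is less than $3.95$ at both $Y=9.96$ and $Y=30$, so $R(n)>0$.

\paragraph{The range $n>e^{70}$.}
Now take $y=n^{2/5}$, so that $Y>28$ and $\kappa=3/2$. Let $z$ be the least prime with $t(z)\ge Y/6$, and note that $z<y$ by (\ref{tlow}).

By (\ref{tup}) we have $z>300$ and $t(z)\le0.686\log z$, whence $\log z\ge0.24\,Y$. The prime before $z$ is at least $293$, so $t(z)<(292/291)Y/6$. Thus $s=0.65\,Y/t(z)$ satisfies
$$3.88\le s\le3.9,\qquad 0<sv_\ell<3\quad(z\le\ell<y).$$
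Also $t(y)\le0.675\,Y$ by (\ref{tup}), and so
$$\sum_{z\le\ell<y}g(\ell)\le\log\frac{t(y)}{t(z)}\le\log4.05.$$

We bound $\Sigma_1$ below using $S^-_{z,u}$ with $u=0.65\,Y$. We bound the term of $\Sigma_2$ belonging to $\ell$ above using $S^+_{z,u}$ with $u=0.65\,Yv_\ell=0.65\log(y/\ell)$. Since $v_\ell F(sv_\ell)=2e^\gamma/s$, Lemma \ref{sieve} shows that the main terms contribute at least
$$XV(z)\,\frac{2e^\gamma}s\Big(\frac32\log2.88-\log4.05\Big)\ge0.114\,\frac nY$$
to $\Sigma_1-\Sigma_2$. Here we have used $V(z)/s\ge1/(0.65\,Y)$.

The moduli $d$ and $\ell d$ which occur are all distinct, because $d$ has no prime factor as large as $z$. Apart from the primes $\ell$ themselves, they are at most $y/4$ by Lemma \ref{sieve}, and they are coprime to $6$. The absolute values of their coefficients therefore sum to at most
$$\frac32\Big(\frac y{12}+1\Big)+\pi(y)\le0.175\,y.$$
By (\ref{Ad}), the total error is at most
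$$0.0875\,(Y+5.5)\,ne^{-Y/4}\le0.075\,\frac nY.$$
Finally, Lemma \ref{squares} gives
$$\Sigma_3\le\frac n6\Big(\frac1{e^{0.24Y}-1}+1.5\,Ye^{-5Y/8}\Big)\le0.006\,\frac nY.$$
In each of the last two inequalities the worst case is $Y=28$. Hence $R(n)\ge0.033\,n/Y>0$.

\paragraph{The range $2<n\le10^{13}$.}
Oliveira e Silva, Herzog and Pardi \cite{silva} verified that every even $n$ with $4\le n\le4\cdot10^{18}$ is a sum of two primes. Juh\'asz, Bartalos, Magyar and Farkas \cite{juhasz} verified that every odd $n$ with $7\le n\le10^{13}$ is a prime plus twice a prime. Since $3=2+1$ and $5=3+2$, Theorem \ref{main1} follows.

\section{The Proof of Theorem \ref{main2}}

\subsection{The Setup}

The notation of the previous section is no longer in force, except that $\ell$ is prime. Fix $\lambda\in(0,c)$ with $1/\lambda<1/c+\epsilon$, and put $Y_j=j^{\lambda j}$. For each large $j$, choose $a_j$ uniformly at random from the primes in $(Y_j,2Y_j]$, the choices being independent. These intervals are disjoint, and the number of $a_j\le x$ is $(1/\lambda+o(1))\log x/\log\log x$.

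We shall show that, almost surely, every large $n$ is some $a_j$ plus a square-free number. By Dudek's theorem \cite{dudek}, finitely many further primes then cover the remaining $n>2$.

Fix $\eta>0$, small in terms of $\lambda$. Let $T$ be a large integer and put $N=Y_T$. We consider the integers $n\in(2Y_T,2Y_{T+1}]$, which have size $N^{1+o(1)}$, and use two ranges of indices:
$$J_1=(\eta T,\,T/3],\qquad J_2=(T/3+\eta T,\,T].$$
The first range will cover all but about $N^{2/3}$ of these $n$, and the second will cover the rest.

\subsection{Probabilistic estimates}

\begin{lem}\label{large}
Fix $0<\eta\le1/2$, and let $a$ be a uniformly random prime in $(Y,2Y]$. Let $b$ be an integer outside this interval with $|b|\le Y^{3-\eta}$, and let $T\ge2$. The probability that $\ell^2\mid b-a$ for some $\ell>T$ is
$$O\Big(\frac1{T\log T}+Y^{-\eta/4}\Big).$$
\end{lem}

\begin{proof}
By the Brun--Titchmarsh theorem, each $\ell\le Y^{1/4}$ contributes $O(\ell^{-2})$. This gives the first term.

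For larger $\ell$ we count all integers $a\in(Y,2Y]$. Put $Z=Y^{1-\eta/3}$. The primes $Y^{1/4}<\ell\le Z$ account for $O(Y^{3/4}+Z)$ integers. If $\ell>Z$, then $|b-a|=m\ell^2$ with $m=O(Z)$, and each such $m$ allows at most $1+Y/(mZ)$ values of $\ell$. The total is $O(Z)$, while there are $\gg Y/\log Y$ primes to choose from.
\end{proof}

Call $j$ \emph{free for $n$} if $\ell^2\nmid n-a_j$ for all $\ell\le T$.

\begin{lem}\label{regular}
Outside an event whose probability is exponentially small in $T$, the following hold.
\begin{enumerate}
\item[(i)] For every integer $n$, at least $(c/3-3\eta)T$ indices in $J_1$ are free, and at least $(2c/3-3\eta)T$ indices in $J_2$ are free.
\item[(ii)] At most $\eta T$ indices $j\in J_1$ have $\ell^2\mid a_j-a_i$ for some $\ell>T$ and some $i<j$ in $J_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a large constant. By the prime number theorem for arithmetic progressions, the probability that $\ell^2\nmid n-a_j$ for all $\ell\le w$ is at least $c$ when $j$ is large. This event depends only on $n$ modulo $\prod_{\ell\le w}\ell^2$. Hoeffding's inequality shows that, for every $n$, it occurs at least $(c/3-2\eta)T$ times in $J_1$ and $(2c/3-2\eta)T$ times in $J_2$, except with exponentially small probability.

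By the Brun--Titchmarsh theorem, the probability that $\ell^2\mid n-a_j$ for some $w<\ell\le T$ is at most $C/w$, with $C$ absolute. This event depends only on $n$ modulo $\prod_{\ell\le T}\ell^2<16^T$. The probability that it occurs more than $\eta T$ times for some $n$ is thus at most $32^T(C/w)^{\eta T}$. This is below $e^{-T}$ if $w$ is large enough, which proves (i).

For (ii), condition on the $a_i$ with $i<j$. By Lemma \ref{large}, the index $j$ has the stated property with probability $O(1/\log T)$. So (ii) fails with probability at most $2^T\,O(1/\log T)^{\eta T}$.
\end{proof}

\subsection{The Upper Bound}

Fix primes $a_j$, for $j\in J_1$, which satisfy the assertions of Lemma \ref{regular} concerning $J_1$. Let $\mathcal B$ be the set of $n\in(2Y_T,2Y_{T+1}]$ for which no $n-a_j$ with $j\in J_1$ is square-free.

Let $n\in\mathcal B$. Each free index $j\in J_1$ supplies a prime $\ell_j>T$ with $\ell_j^2\mid n-a_j$. After discarding the indices in (ii), we have at least $(c/3-4\eta)T\ge\lambda T/3$ distinct such primes. Their product exceeds $N^{1/3}$, and each is at most $N^{1/2+o(1)}$. Some of them therefore have a product $d$ with $N^{1/3}\le d\le N^{2/3}$.

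Given these primes and their indices, $n$ is determined modulo $d^2$. The number of possible $n$ is then at most
$$N^{1+o(1)}d^{-2}+1\le N^{2/3+\eta+o(1)}d^{-1-\eta}.$$
Summing over the choices of indices and primes, we get
$$|\mathcal B|\le N^{2/3+\eta+o(1)}\Big(1+\sum_{\ell>T}\ell^{-1-\eta}\Big)^T=N^{2/3+\eta+o(1)}.$$

We now choose the $a_j$ with $j\in J_2$. Suppose that (i) holds and that $n\in\mathcal B$ is still not represented. Then at least $(2c/3-3\eta)T$ indices $j\in J_2$ have $\ell^2\mid n-a_j$ for some $\ell>T$. Here $Y_j\ge N^{1/3+\eta/2}$, so $2Y_j<n\le Y_j^{3-\eta}$. By Lemma \ref{large}, each of these independent events has probability at most $1/T$. The probability that so many occur is at most
$$2^T\,T^{-(2c/3-3\eta)T}=N^{-(2c/3-3\eta)/\lambda+o(1)}\le N^{-2/3-3\eta},$$
because $\lambda<c$ and $\eta$ is small.

Summing over $\mathcal B$ gives at most $N^{-\eta}$. Hence the probability that some $n\in(2Y_T,2Y_{T+1}]$ is not represented is exponentially small in $T$. The Borel--Cantelli lemma now gives the first assertion of Theorem \ref{main2}.

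\subsection{The Lower Bound}

Let $\mathcal A$ be a set of primes, and suppose that $\mathcal A(x)\le K\log x/\log\log x$ for arbitrarily large $x$, where $K<1/(2c)$. Choose $w$ so that
$$c_w=\prod_{\ell\le w}\Big(1-\frac1{\ell(\ell-1)}\Big)<\frac1{2K},$$
and put $W=\prod_{\ell\le w}\ell^2$.

Take one such $x$. For each prime $a>w$, a proportion $c_w$ of the reduced classes $r$ modulo $W$ have $\ell^2\nmid r-a$ for all $\ell\le w$. So there is a class $r$ for which at most $c_w\mathcal A(x)+w$ elements $a\le x$ of $\mathcal A$ have this property. Assign to these elements distinct primes $\ell_a>w$, as small as possible, and impose the conditions
$$n\equiv r\pmod W,\qquad n\equiv a\pmod{\ell_a^2}.$$
By the prime number theorem, the combined modulus is at most $x^{2c_wK+o(1)}<x/2$. There is thus a solution $n\in(x/2,x]$, and it is not an element of $\mathcal A$ plus a square-free number. This completes the proof of Theorem \ref{main2}.

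\begin{thebibliography}{99}

\bibitem{alpoge} L. Alp\"oge, Announcement of a formal proof of the Riemann hypothesis and its generalization to Dirichlet $L$-functions, 20 November 2026; as cited in \cite{lishen}.

\bibitem{campbell} P. J. Campbell, A sharper explicit result for the sum of two almost primes, arXiv:2608.09488.

\bibitem{chen} J.-R. Chen, On the representation of a larger even integer as the sum of a prime and the product of at most two primes, \emph{Sci. Sinica} 16 (1973), 157--176.

\bibitem{davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{dudek} A. W. Dudek, On the sum of a prime and a square-free number, \emph{Ramanujan J.} 42 (2017), 233--240.

\bibitem{dudekdunn} A. Dudek and L. Dunn, An explicit result for the sum of two almost primes, arXiv:2602.22720.

\bibitem{erdos51} P. Erd\H os, Some problems and results in elementary number theory, \emph{Publ. Math. Debrecen} 2 (1951), 103--109.

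\bibitem{erdos54} P. Erd\H os, Some results on additive number theory, \emph{Proc. Amer. Math. Soc.} 5 (1954), 847--853.

\bibitem{estermann} T. Estermann, On the representations of a number as the sum of a prime and a quadratfrei number, \emph{J. London Math. Soc.} 6 (1931), 219--221.

\bibitem{hr} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{js} D. R. Johnston and V. V. Starichkova, Some explicit results on the sum of a prime and an almost prime, arXiv:2208.01229.

\bibitem{juhasz} Z. Juh\'asz, M. Bartalos, P. Magyar and G. Farkas, Empirical verification of a new generalisation of Goldbach's conjecture up to $10^{12}$ (or $10^{13}$) for all coefficients $\le40$, arXiv:2304.00024.

\bibitem{lishen} N. Z. Li and Z. Shen, Improved sieve for the finite range of the $1+2$ Goldbach problem (also listed as The global $1+2$ Goldbach conjecture), arXiv:2612.02559.

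\bibitem{silva} T. Oliveira e Silva, S. Herzog and S. Pardi, Empirical verification of the even Goldbach conjecture and computation of prime gaps up to $4\cdot10^{18}$, \emph{Math. Comp.} 83 (2014), 2033--2060.

\bibitem{pintz} J. Pintz, On Goldbach numbers in short intervals, arXiv:2612.46954.

\bibitem{richert} H.-E. Richert, Selberg's sieve with weights, \emph{Mathematika} 16 (1969), 1--22.

\bibitem{rs} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.

\end{thebibliography}

\end{document}
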